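\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{\large\bfseries A Short Proof of the Quotient Property for Matrices with Heavy-Tailed Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\let\thefootnote\relax\footnotetext{Mathematics Subject Classification: 52A22, 46B09, 60B20.\\
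Key words: random polytopes, quotient property, heavy tails, change of measure, compressive sensing.}}

\begin{abstract}
Krahmer, K\"ummerle and Rauhut established the $\ell_1$-quotient property for random matrices with i.i.d.\ symmetric entries: relative to a clipped $\ell_2$-norm under a weak moment assumption, and relative to the $\ell_2$-norm for super-Gaussian entries. We prove both statements by one elementary argument. A product change of measure and a single application of H\"older's inequality bound the tail of each marginal of a column from below. A union bound over the possible vertices of a polar polytope then handles all directions at once. The proof uses no nets, concentration inequalities or empirical processes, and it needs no moments beyond the second.
\end{abstract}

\section{Introduction}

\subsection{Random polytopes}

Throughout, $A$ is an $m\times N$ matrix whose entries are independent copies of a symmetric random variable $X$ of unit variance. Its columns $a_1,\ldots,a_N$ generate the polytope
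\[
AB_1^N=\conv\{\pm a_1,\ldots,\pm a_N\}\subset\R^m .
\]
Put $L=\log(\e N/m)$. For Gaussian $X$, work of Gluskin \cite{Gluskin} and Kashin shows that this polytope typically contains a Euclidean ball of radius proportional to $\sqrt L$; see \cite[Theorem 1]{KKR}. For sub-Gaussian $X$, Litvak, Pajor, Rudelson and Tomczak-Jaegermann \cite{LPRT} obtained the same conclusion with the ball intersected with a cube. Krahmer, K\"ummerle and Rauhut extended both results to heavy tails. We give their main theorem in its geometric form; the assumptions are spelled out in Definition~\ref{def:X}.

\begin{theorem}[{\cite[Theorem 5 and Corollary 7]{KKR}}]\label{thm:KKR}\leavevmode
\begin{enumerate}
\item[(a)] Let $X$ satisfy the weak moment assumption of order $\max\{4,\log m\}$ with constants $\kappa_1,\gamma$. There are $\widetilde C,D$ depending on $\kappa_1,\gamma$, and an absolute constant $c_0$, such that for $m\ge4\e^{4\gamma}c_0^2\kappa_1^2\log m$ and $N\ge\max\{\widetilde Cm,\log^{2\gamma-1}m\}$,
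\[
\Pro\Big(AB_1^N\supset D^{-1}\big(\sqrt L\,B_2^m\cap B_\infty^m\big)\Big)\ge1-2\exp(-2m).
\]
\item[(b)] Let $X$ be super-Gaussian with parameter $0<\sigma\le1$. There are $\widetilde C,D$ depending on $\sigma$ such that for $N\ge\widetilde Cm$,
\[
\Pro\Big(AB_1^N\supset D^{-1}\sqrt L\,B_2^m\Big)\ge1-2\exp(-2m).
\]
\end{enumerate}
\end{theorem}

Proofs of such inclusions have two steps. One first bounds the tail of $\langle a_1,y\rangle$ from below for a fixed direction $y$, and then passes to all $y$ simultaneously. In \cite{KKR}, the first step rests on Montgomery-Smith's work on Rademacher sums \cite{MS} and the second on the small-ball method.

Gu\'edon, Litvak and Tatarko \cite{GLT} replaced the moment assumption in (a) by a small-ball condition, and Mendelson \cite{Men} found a much simpler proof of their result. His first step combines Montgomery-Smith's partition lemma with the inequalities of Khintchine, Bernstein and Paley--Zygmund. His second step uses a net, Talagrand's concentration inequality, symmetrization and contraction. The second step has since been carried out for very general random vectors: in \cite{GKKMR} by nets and VC theory, in \cite{HLO} by a combinatorial estimate, and in \cite{PT} by the $\varepsilon$-net theorem. To deduce Theorem~\ref{thm:KKR} from these general results, one still has to supply the first step.

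\subsection{The quotient property in compressive sensing}

The inclusions above say that every $w\in\R^m$ has a preimage under $A$ of small $\ell_1$-norm. This is known as the $\ell_1$-quotient property. Together with a null space property, it makes the decoder
\[
\min_{z\in\R^N}\|z\|_1\quad\text{subject to}\quad Az=Ax+w
\]
robust to noise $w$ of unknown size \cite{Woj,DPW,Foucart}; see also \cite[Chapter 11]{FR}. The recovery guarantees of \cite[Theorem 8]{KKR} are obtained in this way. They use Theorem~\ref{thm:KKR} only through its statement, so the proof below can be substituted there.

\subsection{Outline and contribution of this paper}

We prove Theorem~\ref{thm:KKR}, in the somewhat stronger form of Theorem~\ref{thm:main}, with a short direct argument for each step. The tools are H\"older's inequality, the union bound and two basic facts of convexity: a polytope is the convex hull of its vertices, and inclusion of compact convex sets can be tested on support functions.

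For the first step, we do not decompose the direction $y$ or compute its dual norm. We take the point $w$ of the target body that maximizes $\langle w,y\rangle$, and reweight the law of a column so that its mean moves at least a fixed fraction of the way to $w$. For $w$ in the cube, the Riesz product $\prod_j(1+w_j\sign x_j)$ does this, and the cube is exactly the set on which its factors are nonnegative. A super-Gaussian tail provides a substitute for the factors with $|w_j|>1$. This is the only difference between (a) and (b).

For the second step, we observe that it suffices to test the vertices of a polar polytope. Each candidate for a vertex is determined by at most $m$ columns and is independent of the others.

Both devices have precedents. The second step is the polar form of the facet count of Dyer, F\"uredi and McDiarmid \cite{DFM}, which is stated in \cite[Lemma 3]{CTV} for laws vanishing on hyperplanes. We add $m$ deterministic vectors to dispose of degenerate configurations. Changing the measure to bound a tail from below is Cram\'er's classical method, and it also appears in \cite{DFM}. Riesz products are a standard tool for lacunary series, and Astashkin \cite{Ast} used block versions of them to obtain lower moment bounds in the same interpolation norm. Up to constants, our tail estimate is itself known \cite{MS,LPRT,KKR,GLT,Men}. What we contribute is its one-inequality proof, common to both cases, and the resulting self-contained proof of the whole theorem.

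Section~\ref{sec:main} states the results. The proof of the theorem occupies Sections~\ref{sec:vertices}--\ref{sec:conclusion}. Section~\ref{sec:constants} is a supplement on the size of the constants.

\subsection{Notation}

We write $[N]=\{1,\ldots,N\}$, $B_p^m$ for the unit ball of $\|\cdot\|_p$ in $\R^m$, and $\|Z\|_{L_p}=(\E|Z|^p)^{1/p}$ for a random variable $Z$. The letter $g$ denotes a standard normal variable, and $\sign0=0$. The clipped $\ell_2$-norm is $\|w\|^{(\alpha)}=\max\{\|w\|_2,\alpha\|w\|_\infty\}$. The support function of a compact convex set $K$ is $h_K(y)=\max_{w\in K}\langle w,y\rangle$. In particular, $h_{AB_1^N}(y)=\|A^*y\|_\infty$.

\section{Main results}\label{sec:main}

We begin with the two distributional assumptions of \cite{KKR}.

\begin{definition}\label{def:X}
Let $X$ be symmetric with unit variance.
\begin{enumerate}
\item We call $X$ \emph{super-Gaussian with parameter $\sigma>0$} if $\Pro(|X|>t)\ge\Pro(\sigma|g|>t)$ for every $t>0$.
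\item The \emph{weak moment assumption of order $k$ with constants $\kappa_1$ and $\gamma\ge1/2$} requires that $\|X\|_{L_p}\le\kappa_1p^\gamma$ whenever $4\le p\le k$.
\end{enumerate}
\end{definition}

\subsection{Quotient properties and polytope geometry}

\begin{definition}[\cite{Woj,Foucart}]\label{def:QP}
An $m\times N$ matrix $B$ has the \emph{$\ell_1$-quotient property} with constant $D$ relative to a norm $\|\cdot\|$ if each $w\in\R^m$ can be written as $w=Bu$ with $\|u\|_1\le D\sqrt{m/L}\,\|w\|$.
\end{definition}

By homogeneity, $\frac1{\sqrt m}A$ has this property if and only if
\begin{equation}\label{eq:equiv}
AB_1^N\supset D^{-1}\{w\in\R^m:\|w\|\le\sqrt L\}.
\end{equation}
The set in braces is $\sqrt L\,B_2^m\cap B_\infty^m$ for the norm $\|\cdot\|^{(\sqrt L)}$, and $\sqrt L\,B_2^m$ for the $\ell_2$-norm.

\begin{theorem}\label{thm:main}
Let the entries of the $m\times N$ matrix $A$ be independent copies of a symmetric, unit variance random variable $X$. Consider either of the following cases.
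\begin{enumerate}
\item[(a)] $\E|X|\ge\theta>0$, and $\|\cdot\|$ is the clipped norm $\|\cdot\|^{(\sqrt{\log(\e N/m)})}$.
\item[(b)] $X$ is super-Gaussian with parameter $0<\sigma\le1$, $\theta=\sigma/2$, and $\|\cdot\|=\|\cdot\|_2$.
\end{enumerate}
If $N\ge10^9\theta^{-12}m$, then with probability at least
\[
1-\exp\big(-\theta^4\sqrt{mN}/100\big)\ \ge\ 1-\exp(-2m),
\]
the matrix $\frac1{\sqrt m}A$ has the $\ell_1$-quotient property with constant $D=9/\theta$ relative to $\|\cdot\|$.
\end{theorem}

\begin{corollary}\label{cor:KKR}
Theorem~\ref{thm:KKR} holds. In part (a), the weak moment assumption of order $4$ suffices, and the only condition needed on the dimensions is $N\ge\widetilde Cm$.
\end{corollary}

\begin{proof}
H\"older's inequality gives $1=\E X^2\le(\E|X|)^{2/3}(\E X^4)^{1/3}$, so $\E|X|\ge\|X\|_{L_4}^{-2}$. Under the weak moment assumption, Theorem~\ref{thm:main}(a) therefore applies with $\theta=(\kappa_14^\gamma)^{-2}$. Part (b) is Theorem~\ref{thm:main}(b). In both cases, \eqref{eq:equiv} translates the quotient property into the stated inclusion.
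\end{proof}

\subsection{Dependence of the constants on the distribution}

We have not optimized numerical factors. In case (b), $D$ has the order $1/\sigma$ found in \cite[Remark 6]{KKR}, while $\widetilde C$ is polynomial in $1/\sigma$ instead of exponential in $1/\sigma^2$. In case (a), the same remark gives $D$ of order $\sqrt{\log(\kappa_14^\gamma)}$ and $\widetilde C$ of order $(\kappa_14^\gamma)^8$, which is better than the dependence in the proof of Corollary~\ref{cor:KKR}. A different reweighting in our argument recovers this order for $\widetilde C$ and makes $D$ absolute.

\begin{proposition}\label{prop:constants}
Let $A$ be as in Theorem~\ref{thm:main}, and suppose that $M=\E X^4<\infty$ and $N\ge10^9M^2m$. With probability at least $1-\exp(-2m)$, the matrix $\frac1{\sqrt m}A$ has the $\ell_1$-quotient property with constant $9$ relative to $\|\cdot\|^{(\sqrt{\log(\e N/m)})}$.
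\end{proposition}

\section{Proof of the \texorpdfstring{$\ell_1$}{l1}-quotient property}\label{sec:proof}

We first reduce the inclusion of a convex body in $AB_1^N$ to a tail bound in one direction. We then prove that bound by a change of measure and choose the parameters.

\subsection{A preliminary lemma}\label{sec:vertices}

\begin{lemma}\label{lem:vertices}
Let $A$ have independent random columns $a_1,\ldots,a_N\in\R^m$, where $N\ge2m$. Let $K=-K\subset\R^m$ be compact and convex with nonempty interior, and suppose that
\[
\Pro\big(|\langle a_i,y\rangle|\ge h_K(y)\big)\ge p\qquad\text{for all }y\ne0\text{ and }i\in[N].
\]
Then
\[
\Pro\big(K\not\subset AB_1^N\big)\le\exp\Big(m\log\frac{3\e N}{m}-\frac{pN}2\Big).
\]
\end{lemma}

\begin{proof}
Since $h_K$ is a norm, we can fix $\varepsilon>0$ such that $\varepsilon\|y\|_\infty<h_K(y)$ for all $y\ne0$. Let $a_{N+1},\ldots,a_{N+m}$ be the standard basis vectors multiplied by $\varepsilon$, and set
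\[
Q=\{y\in\R^m:|\langle a_i,y\rangle|\le1\text{ for all }i\in[N+m]\}.
\]
This is a bounded polytope. Each of its vertices is the unique solution of a system
\[
\langle a_i,y\rangle=s_i\quad(i\in I),\qquad\text{where }I\subset[N+m],\ |I|=m,\ s\in\{-1,1\}^I.
\]
Call the pair $(I,s)$ \emph{bad} if its system has a unique solution $y$, and this solution satisfies $h_K(y)>1$ and $y\in Q$.

Fix $(I,s)$ and condition on $(a_i)_{i\in I}$. This determines whether there is a unique solution $y$, and if so, its value. If $h_K(y)>1$, each column $a_i$ with $i\in[N]\setminus I$ satisfies $|\langle a_i,y\rangle|\le1$ with probability at most $1-p$. These columns are independent, and there are at least $N-m\ge N/2$ of them. Hence $(I,s)$ is bad with probability at most $\e^{-pN/2}$. The number of pairs is
\[
2^m\binom{N+m}{m}\le\Big(\frac{2\e(N+m)}m\Big)^m\le\Big(\frac{3\e N}m\Big)^m.
\]

It remains to check that $K\subset AB_1^N$ when no pair is bad. In that case $h_K\le1$ at every vertex of $Q$, and by convexity on all of $Q$. By homogeneity,
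\[
h_K(y)\le\max\{\|A^*y\|_\infty,\ \varepsilon\|y\|_\infty\}\qquad\text{for all }y\in\R^m.
\]
The choice of $\varepsilon$ now forces $h_K(y)\le\|A^*y\|_\infty=h_{AB_1^N}(y)$ for all $y$, which is the desired inclusion.
\end{proof}

\subsection{Application of a change of measure}\label{sec:tilt}

Let $X$ and $\theta$ be as in Theorem~\ref{thm:main}. In both cases
\[
\theta\le\E|X|\le1,
\]
because in case (b) integrating the tails gives $\E|X|\ge\sigma\E|g|=\sigma\sqrt{2/\pi}$. For $r\ge1$ define
\[
K_r=\sqrt r\,B_2^m\cap B_\infty^m\quad\text{in case (a)},\qquad K_r=\sqrt r\,B_2^m\quad\text{in case (b)}.
\]

\begin{lemma}\label{lem:tail}
Let $b=(b_1,\ldots,b_m)$ have independent coordinates distributed as $X$. For all $r\ge1$ and $y\ne0$,
\[
\Pro\Big(\langle b,y\rangle>\frac\theta2\,h_{K_r}(y)\Big)\ge\frac{\theta^4}{16}\,\e^{-9r}.
\]
\end{lemma}

\begin{proof}
\emph{One coordinate.} For $0\le t\le1$ in case (a), and for all $t\ge0$ in case (b), we exhibit a function $f_t\ge0$ with
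\begin{equation}\label{eq:f}
\E f_t(X)=1,\qquad\E\big[Xf_t(X)\big]\ge\theta t,\qquad\E f_t(X)^4\le\e^{9t^2}.
\end{equation}
For $t\le1$ take $f_t(x)=1+t\sign x$. By symmetry, the three expectations are $1$, $t\,\E|X|$ and at most $1+6t^2+t^4\le\e^{7t^2}$.

For $t>1$ in case (b), take $f_t(x)=q^{-1}\one_{\{x>\sigma t\}}$ with $q=\Pro(X>\sigma t)$. Symmetry and the super-Gaussian assumption give
\[
q\ge\Pro(t<g<t+1)\ge(2\pi)^{-1/2}\e^{-(t+1)^2/2}\ge\e^{-3t^2}.
\]
The three expectations are now $1$, at least $\sigma t$, and $q^{-3}\le\e^{9t^2}$.

\emph{All coordinates.} The law of $b$ and the set $K_r$ are invariant under sign changes of coordinates, so we may assume that all $y_j\ge0$. Choose $w\in K_r$ with all $w_j\ge0$ and $\langle w,y\rangle=h$, where $h=h_{K_r}(y)>0$. Put
\[
Z=\langle b,y\rangle,\qquad F=\prod_{j=1}^mf_{w_j}(b_j)\ge0.
\]
Since $B_2^m\subset K_r$, we have $\|Z\|_{L_2}=\|y\|_2\le h$. Independence and \eqref{eq:f} yield
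\[
\E F=1,\qquad\E[FZ]=\sum_{j=1}^my_j\,\E\big[Xf_{w_j}(X)\big]\ge\theta h,\qquad\E F^4\le\e^{9\|w\|_2^2}\le\e^{9r}.
\]
Let $\mathcal E=\{Z>\theta h/2\}$, so that $Z-\theta h/2\le|Z|\one_{\mathcal E}$. Multiply this inequality by $F$, take expectations and apply H\"older's inequality:
\begin{equation}\label{eq:holder}
\frac{\theta h}2\le\E\big[F|Z|\one_{\mathcal E}\big]\le\|F\|_{L_4}\|Z\|_{L_2}\,\Pro(\mathcal E)^{1/4}\le\e^{9r/4}\,h\,\Pro(\mathcal E)^{1/4}.
\end{equation}
Dividing by $h$ and taking fourth powers proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

\begin{proof}
Lemmas~\ref{lem:vertices} and~\ref{lem:tail} show that for all $r\ge1$ and $N\ge2m$,
\begin{equation}\label{eq:master}
\Pro\Big(\frac\theta2K_r\not\subset AB_1^N\Big)\le\exp\Big(m\log\frac{3\e N}m-\frac{\theta^4}{32}\,\e^{-9r}N\Big).
\end{equation}
Write $\lambda=N/m\ge10^9\theta^{-12}$ and take $r=L/18$. Then $r\ge1$ and $\e^{-9r}=(\e\lambda)^{-1/2}$. Since $2\sqrt{18}\le9$, we have $\frac\theta2K_r\supset\frac\theta9K_L$. By \eqref{eq:equiv}, the right-hand side of \eqref{eq:master} thus bounds the probability that the quotient property with constant $9/\theta$ fails.

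To estimate it, use $\log x\le x/\e$ with $x=\lambda^{1/6}$, and then $\theta^4\lambda^{1/3}\ge10^3$:
\begin{equation}\label{eq:log}
\log(3\e\lambda)\le2\log\lambda\le5\lambda^{1/6}\le\theta^4\sqrt\lambda/200.
\end{equation}
As $32\sqrt\e\le53$, the exponent in \eqref{eq:master} is at most
\[
\Big(\frac1{200}-\frac1{53}\Big)\theta^4\sqrt\lambda\,m\le-\frac{\theta^4\sqrt{mN}}{100}\le-2m.\qedhere
\]
\end{proof}

\begin{remark}
A small-ball condition $\Pro(|X|\ge\kappa)\ge\delta$ gives $\E|X|\ge\kappa\delta$, so case (a) applies with $\theta=\kappa\delta$. For $0<\alpha<1$, the choice $r=\alpha L/9$ in \eqref{eq:master} gives the inclusion with $D=6/(\theta\sqrt\alpha)$. The failure probability is at most $\exp(-c\,\theta^4N^{1-\alpha}m^\alpha)$, with $c>0$ absolute, once $N/m$ is large in terms of $\alpha$ and $\theta$. This recovers the theorem of \cite{GLT} in the form proved in \cite{Men}.
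\end{remark}

\subsection{Proof of Proposition~\ref{prop:constants}}\label{sec:constants}

\begin{proof}
We repeat the proof of Lemma~\ref{lem:tail} in case (a) with
\[
f_t(x)=1+t\big(2\max\{x,0\}-\E|X|\big),\qquad0\le t\le1.
\]
This function is nonnegative because $\E|X|\le1$. By symmetry,
\[
\E f_t(X)=1,\qquad\E\big[Xf_t(X)\big]=t,\qquad\E f_t(X)^2\le1+2t^2.
\]
Hence $\E F=1$, $\E[FZ]=h$ and $\|F\|_{L_2}\le\e^r$. Moreover,
\[
\E Z^4=M\sum_jy_j^4+3\sum_{j\ne k}y_j^2y_k^2\le3Mh^4.
\]
Take $\mathcal E=\{Z>h/2\}$ and exchange the exponents $2$ and $4$ in \eqref{eq:holder}. We obtain
\[
\frac h2\le\|F\|_{L_2}\|Z\|_{L_4}\,\Pro(\mathcal E)^{1/4},\qquad\text{so}\qquad\Pro(\mathcal E)\ge p:=\frac{\e^{-4r}}{48M}.
\]
Now apply Lemma~\ref{lem:vertices} with $r=L/18$ and $K=\frac12K_r\supset\frac19K_L$. Since $\e^{-4r}\ge(\e\lambda)^{-1/4}$ and $\lambda=N/m\ge10^9M^2$,
\[
\frac{pN}2\ge\frac{\lambda^{3/4}m}{124M}\ge250\lambda^{1/4}m.
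\]
As in \eqref{eq:log}, $\log(3\e\lambda)\le5\lambda^{1/6}$. The failure probability is therefore at most $\exp(-2m)$, and \eqref{eq:equiv} completes the proof.
\end{proof}

\end{document}
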